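\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The zeros of the Euler characteristic density\\ of the Boolean model of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Boolean model of congruent balls is the union of balls of a fixed radius centred at the points of a stationary Poisson process in $\R^n$. Its Euler characteristic density, as a function of the intensity, is an exponential multiplied by a polynomial. The zeros of this function serve as estimates of percolation thresholds, one for each homological degree $1,\ldots,n-1$. This presupposes that there are $n-1$ zeros, which has been observed in low dimensions. We prove that in every dimension there are exactly $n-1$ positive zeros and that all of them are simple. The proof starts from the integral geometric density formula and combines a rule of signs with a study of the level curves of the generating function of the intrinsic volumes of the ball. As a consequence, the intensities of the critical simplices of a Poisson--Delaunay mosaic form a log-concave sequence in every dimension.
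\end{abstract}

\section{Introduction}

Unions of overlapping random balls are among the oldest models of stochastic geometry. Let $\{\xi_i:i\in\mathbb{N}\}$ be a stationary Poisson process in $\R^n$, $n\ge2$, with intensity $\gamma>0$, and let $B^n$ be the unit ball, of volume $\kappa_n$. For $r>0$, the random closed set
\[
Z:=\bigcup_{i=1}^\infty(rB^n+\xi_i)
\]
is the Boolean model of balls of radius $r$. Up to scaling it depends only on $x:=\gamma\kappa_nr^n$. We refer to \cite{SW} for the general theory.

The model describes porous media in physics, and it is the standard null model in topological data analysis, where it appears as the random \v{C}ech complex. Its mean Betti numbers are not known explicitly, but their alternating sum is. By the formulas of Miles \cite{Miles} and Davy \cite{Davy}, the mean Euler characteristic per unit volume has the form
\begin{equation}\label{defP}
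\overline{\chi}(Z)=\gamma\,\e^{-x}P_n(x),
\end{equation}
where $P_n$ is a polynomial of degree $n-1$. For instance,
\begin{equation}\label{lowdim}
P_2(x)=1-x,\qquad P_3(x)=1-3x+\frac{3\pi^2}{32}x^2 .
\end{equation}
In three dimensions the two sign changes mark the passage from separate clusters to a network with many tunnels, and then to a solid with cavities.

The relation of these sign changes to percolation was studied by Okun \cite{Okun} and by Mecke and Wagner \cite{MW}, and for lattices by Neher, Mecke and Wagner \cite{NMW}. Bobrowski and Skraba \cite{BS} proposed a version in all dimensions, in which the $k$th zero of the mean Euler characteristic approximates the threshold for the appearance of giant $k$-cycles, for $k=1,\ldots,n-1$. Their starting point is the observation that the mean Euler characteristic has exactly $n-1$ zeros in all the models they consider.

For some models the observation is a theorem. Gaussian fields lead to Hermite polynomials \cite{AT}. For the voxel model, Werman and Wright \cite{WW} counted the zeros by induction on the dimension. The Boolean model of parallel cubes leads to the Bell polynomials \cite{DFRV}, which have only real zeros \cite{Harper}. These arguments rest on simple recurrences in the dimension. For balls, the observation in \cite{BS} is based on the dimensions two, three and four. Any fixed dimension can be examined numerically, but to our knowledge there has been no proof for general $n$, and no proof that the number of zeros tends to infinity. Nor can the count follow from topology alone, since it fails for balls with random radii (Remark \ref{RemRadii}).

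We settle the question in all dimensions.

\begin{theorem}\label{Main}
For every $n\ge2$, the polynomial $P_n$ has $n-1$ distinct positive zeros. Hence the Euler characteristic density of the Boolean model of congruent balls in $\R^n$ has exactly $n-1$ zeros for $x\in(0,\infty)$, and it changes sign at each of them.
\end{theorem}

The density formula writes $\overline{\chi}(Z)$ as a multiple of the $n$th Taylor coefficient of $\e^{-xA(t)}$, where $A$ is a generating function of the intrinsic volumes of the ball. We apply $2\lceil n/2\rceil-2$ successive integrations in $x$ and show that the results alternate in sign at $x=0$. The underlying rule of signs goes back to Budan, Fourier and Laguerre \cite{Laguerre}; see also \cite{Karlin}. The integrations are adapted to the oscillation of $t^{-n}$ along a curve on which $A$ is negative. This choice is akin to the way in which Kwa\'snicki \cite{Kwasnicki} splits off P\'olya frequency factors from a bell-shaped function. Most of the signs then follow from a positivity argument. The others are determined by comparing residues, in the spirit of Sobolev's work \cite{Sobolev} on the zeros of Eulerian polynomials.

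The article is organized as follows. Section \ref{SecPrel} fixes the notation and recalls the density formula and the rule of signs. Section \ref{SecGen} introduces the function $A$, and Section \ref{SecCurves} describes the solutions of $A(t)=-s$. The comparison of residues (Proposition \ref{PropRes}) is carried out in Section \ref{SecRes}. Its numerical inequalities involve only elementary functions. Section \ref{SecSigns} contains the positivity argument (Proposition \ref{PropSigns}) and the proof of Theorem \ref{Main}. In Section \ref{SecEx} we deduce the log-concavity of the intensities of critical simplices (Corollary \ref{CorCrit}) and discuss examples.

\section{Preliminaries}\label{SecPrel}

We write $[t^n]F(t)$ for the $n$th Taylor coefficient of $F$ at $0$, and we put
\[
\nu:=\frac{n-1}{2},\qquad N:=\lceil n/2\rceil .
\]
The intrinsic volumes are denoted by $V_0=\chi,V_1,\ldots,V_n$. For the unit ball, $V_{n-i}(B^n)=\binom ni\kappa_n/\kappa_i$. The Euler characteristic density of a Boolean model $Z$ is the limit of $\E\chi(Z\cap\rho W)/V_n(\rho W)$ as $\rho\to\infty$, for a convex body $W$ with interior points. The following result is the case $j=0$ of \cite[Thm.~9.1.4]{SW}.

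\begin{theorem}[Miles, Davy]\label{MD}
Let $Z$ be a stationary and isotropic Boolean model in $\R^n$ with intensity $\gamma$ and convex typical grain $Z_0$, and let $\overline V_m:=\gamma\,\E V_m(Z_0)$. Then
\[
\overline\chi(Z)=n!\kappa_n\,\e^{-\overline V_n}\sum_{k=1}^n\frac{(-1)^{k-1}}{k!}
\sum_{\substack{i_1,\ldots,i_k\ge1\\ i_1+\ldots+i_k=n}}\ \prod_{l=1}^k\frac{(n-i_l)!\,\kappa_{n-i_l}}{n!\,\kappa_n}\overline V_{n-i_l}.
\]
\end{theorem}

We use the rule of signs in the following form.

\begin{lemma}\label{Rule}
Let each of $F_0,\ldots,F_k$ be the product of $\e^{-x}$ and a real polynomial. Assume that $F_i'-\sigma_iF_i=-F_{i-1}$ with $\sigma_i\ge0$, for $i=1,\ldots,k$, and that all functions $(-1)^iF_i$ are negative on some interval $(0,\varepsilon)$. Then $F_0$ changes sign at least $k$ times on $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $G:=\e^{-\sigma_ix}F_i$, so that $G'=-\e^{-\sigma_ix}F_{i-1}$. Then $|G|$ increases on $(0,\varepsilon)$ and tends to $0$ at infinity. If $F_i$ has $p$ sign changes, they divide $(0,\infty)$ into $p+1$ intervals. In each of these, $|G|$ has an interior maximum, at which $F_{i-1}$ changes sign.
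\end{proof}

For $z\in\C\setminus[-1,\infty)$ with $\im z\ge0$ we shall use the quantities
\[
\psi:=\arg z,\quad \alpha:=\arg(1+z),\quad \varphi:=\psi-\alpha,\quad \varrho:=|1+z|,\quad q:=\frac z{1+z},
\]
where $\psi,\alpha\in(0,\pi]$. Thus $\varphi=\arg q$. If $\im z>0$, the law of sines in the triangle with vertices $-1,0,z$ gives
\begin{equation}\label{sines}
|z|=\frac{\sin\alpha}{\sin\varphi},\qquad \varrho=\frac{\sin\psi}{\sin\varphi}.
\end{equation}
With $\sin^*\alpha:=\sin\min\{\alpha,\pi/2\}$ we have
\begin{equation}\label{ray}
|a-b\,\e^{\pm\ii\alpha}|\ge a\sin^*\alpha,\qquad a,b\ge0 .
\end{equation}

\section{The Generating Function}\label{SecGen}

Let $D:=\C\setminus\{\ii y:y\in\R,\ |y|\ge1\}$. We call $\{\ii y:y>1\}$ the slit. For $t\in D$ define
\[
A(t):=1+nt(1+t^2)^\nu\int_{-\infty}^t(1+y^2)^{-\nu-1}\,dy,\qquad U(t):=c\,t(1+t^2)^\nu ,
\]
where the path of integration lies in $D$ and
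\[
c:=\frac{2\sqrt\pi\,\Gamma(1+\frac n2)}{\Gamma(\frac{n+1}2)}>\sqrt{2\pi n}.
\]
The inequality follows from the log-convexity of the Gamma function. Let $\mu$ be the probability measure on $[0,1]$ with density proportional to $v^{-1/2}(1-v)^\nu$, and put
\[
B(z):=\int_0^1\frac v{v+z}\,\mu(dv),\qquad z\in\C\setminus[-1,0].
\]

\begin{lemma}\label{LemA}
The function $A$ satisfies
\begin{equation}\label{ode}
t(1+t^2)A'(t)=(1+nt^2)A(t)-1 ,
\end{equation}
and its Taylor coefficients $a_i:=[t^i]A(t)$, $0\le i\le n$, are
\begin{equation}\label{coef}
a_i=\frac{\sqrt\pi\,\Gamma(1+\frac n2)}{\Gamma(\frac{i+1}2)\,\Gamma(1+\frac{n-i}2)} .
\end{equation}
Moreover,
\begin{equation}\label{split}
A(t)=B(t^2)\ \text{ if }\re t<0,\qquad A(t)=U(t)+B(t^2)\ \text{ if }\re t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives \eqref{ode}, and hence $(i+1)a_{i+2}=(n-i)a_i$. Together with $a_0=1$ and $a_1=n\int_0^\infty(1+y^2)^{-\nu-1}dy=c/2$ this yields \eqref{coef}.

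The derivative of $v^{3/2}(1-v)^{\nu+1}/(v+z)$ has integral zero over $[0,1]$. Expanding it and using $\int v\,\mu(dv)=1/(n+2)$, we obtain
\[
2z(1+z)B'(z)=(1+nz)B(z)-1 .
\]
So $B(t^2)$ solves \eqref{ode}, and $A(t)-B(t^2)$ is a constant multiple of $U(t)$ for $\re t<0$. Since $A(t)$ and $B(t^2)$ are bounded as $t\to-\infty$, the constant is zero. Finally, $A(t)-A(-t)=U(t)$ by the definition of $A$.
\end{proof}

We record some consequences. For $\im z>0$ we have $-\psi<\arg B(z)<0$. On $(-\infty,-1]$ the function $B$ decreases from $0$ to $B(-1)=-1/(n-1)$. Applying \eqref{ray} to $v+z=(1+z)-(1-v)$ gives
\begin{equation}\label{boundB}
|B(z)|\le\frac1{(n-1)\sin^*\alpha}.
\end{equation}
By \eqref{split}, $A$ is positive on $\R$ and $\im A>0$ in the open second quadrant. For $0<y<1$ we also have $\im A(\ii y)=\frac c2y(1-y^2)^\nu>0$.

\begin{prop}\label{PropDensity}
Let $f(x):=[t^n]\e^{-xA(t)}$. Then \eqref{defP} holds with $f(x)=-a_nx\,\e^{-x}P_n(x)$. The polynomial $P_n$ has degree $n-1$, its leading coefficient has the sign $(-1)^{n-1}$, and $P_n(0)=1$.
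\end{prop}

\begin{proof}
By scaling we may assume that $r=1$. The duplication formula gives
\[
\frac{(n-i)!\,\kappa_{n-i}}{n!\,\kappa_n}\,\gamma V_{n-i}(B^n)=\frac{x\,\kappa_{n-i}}{i!\,\kappa_i\kappa_n}=\frac{x\,a_i}{(2\pi)^i}.
\]
Hence Theorem \ref{MD} states that $\overline\chi(Z)=-n!\kappa_n(2\pi)^{-n}f(x)$. The case $i=n$ of the last display shows that $n!\kappa_n(2\pi)^{-n}a_nx=\gamma$. It remains to observe that $\e^xf(x)=-a_nx+\ldots+(-a_1x)^n/n!$.
\end{proof}

For a rational function $H$ which is regular at $1$, we put
\[
\langle H\rangle:=[t^n]H(A(t)).
\]

\section{Level Curves}\label{SecCurves}

From now on let $n\ge4$. Let $Q$ be the open first quadrant. On its closure $\overline Q$ we use the continuous extensions of $A$ and $U$ from $Q$. With $z=t^2$ we have $2\arg U=\psi+(n-1)\alpha=\varphi+n\alpha$. In particular, $\arg U=n\pi/2$ on the slit.

For $s>1/(n-1)$ we write
\[
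\beta:=1+1/s,\qquad K:=n-\beta>0 .
\]
If $A(t)=-s$ and $z=t^2$, then \eqref{ode} shows that
\begin{equation}\label{defg}
g:=\frac{tA'(t)}{A(t)}=n-\frac K{1+z}=\beta+Kq .
\end{equation}
Hence $\im g>0$ if $t\in Q$, and $g>n$ if $t$ lies on the slit.

\begin{lemma}\label{LemRoots}
Let $s>1/(n-1)$ and $L:=\lfloor(n+2)/4\rfloor$. The equation $A(t)=-s$ has exactly $L$ solutions $t_1,\ldots,t_L$ in $\overline Q$. They are simple and depend analytically on $s$. They lie in $Q$, except that $t_L$ lies on the slit if $n\equiv2\pmod4$. The quantities associated with $z_l:=t_l^2$ satisfy
\begin{equation}\label{phase}
\varphi_l+n\alpha_l=(4l-2)\pi-2\delta_l,\qquad \delta_l:=-\arg(s+B(z_l))\in[0,\pi).
\end{equation}
\end{lemma}

\begin{proof}
All solutions are simple, since $g\ne0$. There is none on the positive axis or on the segment $[0,\ii]$. On the slit, $B$ takes values in $(-1/(n-1),0)$, so a solution exists there if and only if $\ii^n=-1$. It is then unique, because $y\mapsto A(\ii y)$ has negative derivative at every solution. As $s$ varies, the solutions in $Q$ can therefore neither merge nor reach $\partial Q$. They cannot escape either, since $A(t)\to\infty$ as $t\to\infty$ in $\overline Q$. So their number is constant.

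For $|t|>1$, the function $U(t)+B(t^2)=ct^n(1+O(t^{-2}))$ extends holomorphically. For large $s$ it takes the value $-s$ exactly once near each $n$th root of $-s/c$. This gives $L$ solutions in $\overline Q$, with $\arg t_l\to(2l-1)\pi/n$. Finally, $U(t_l)=-(s+B(z_l))$, and $\im B(z_l)<0$ if $t_l\in Q$. Hence \eqref{phase} holds for large $s$, and by continuity for all $s$.
\end{proof}

We write $g_l$ for the value of $g$ at $t_l$. Differentiating $A(t_1)=-s$, we get
\begin{equation}\label{flow}
\frac{d\log t_1}{d\log s}=\frac1{g_1}.
\end{equation}

\begin{lemma}\label{LemCurve}
Let $\theta(s):=\arg t_1(s)$.
\begin{itemize}
\item[{\rm(i)}] The function $\theta$ has negative derivative and decreases from $\pi/2$ to $\pi/n$. Moreover, $t_1(s)\to\ii$ as $s\downarrow1/(n-1)$.
\item[{\rm(ii)}] There are values $s$ arbitrarily close to $1/(n-1)$ for which
\[
|t_1|^{-n}\cos\big(n(\tfrac\pi2-\theta)\big)>1 .
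\]
\item[{\rm(iii)}] The set of $s$ with $\re g_1>0$ is an interval $(s_*,\infty)$, and $s_*\ge\frac{n-2}{2n+2}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{flow} and $\im g_1>0$ we have $\theta'<0$. Next,
\[
B(z)+\frac1{n-1}=(1+z)\int_0^1\frac{v\,\mu(dv)}{(1-v)(v+z)} .
\]
Since $\nu>1$, this Cauchy integral has a H\"older continuous density near $v=1$ which vanishes at $1$. It is therefore continuous at $z=-1$, with a negative value $-C$. As $U=O(|1+z|^\nu)$, we obtain
\[
A(t)=-\tfrac1{n-1}-(C+o(1))(1+z)\qquad\text{as }t\to\ii .
\]
Consider the arc $1+z=\varepsilon\e^{\ii\alpha}$, $0\le\alpha\le\pi/4$, for small $\varepsilon$. We have $\im A>0$ at $\alpha=0$ and $\im A<0$ at $\alpha=\pi/4$. So $A$ is real at some point in between. At this point $\alpha=o(1)$ and $A<-1/(n-1)$. Since $\arg U=\pi/2+o(1)$ there, the point is $t_1(s)$ for some $s=1/(n-1)+O(\varepsilon)$. It satisfies $z=-1+\varepsilon+o(\varepsilon)$, which gives (ii).

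By monotonicity, $\theta\to\pi/2$ as $s\downarrow1/(n-1)$. Every accumulation point of $t_1(s)$ thus lies on the imaginary axis and satisfies $A=-1/(n-1)$. It is not on the slit, because $\arg U(t_1)<\pi$. Hence it equals $\ii$, and (i) follows.

From \eqref{defg} and \eqref{flow} we compute
\[
\frac{dg_1}{d\log s}=\frac{n-g_1}K\Big(2-\frac1s-\frac{2\beta}{g_1}\Big).
\]
Where $\re g_1=0$, the real part of this expression is $(2n+2-(n-2)/s)/K$. So $\re g_1$ can become positive only at points $s\ge\frac{n-2}{2n+2}$, and afterwards it cannot vanish again. By (i), (ii) and \eqref{flow}, $\re g_1$ is negative at points arbitrarily close to $1/(n-1)$. It tends to $n$ as $s\to\infty$. This proves (iii).
\end{proof}

We continue the curve $t_1$ along the left side of the slit. For $s>1/(n-1)$ let $\tau(s):=t_1(s)$. For $0<s\le1/(n-1)$ let $\tau(s):=\ii y$, where $y\ge1$ and $B(-y^2)=-s$, and put $\theta(s):=\pi/2$. By Lemma \ref{LemCurve} and \eqref{flow}, $|\tau|$ is nonincreasing on $(0,s_*]$ and increasing on $[s_*,\infty)$. As $\theta$ is monotone, $\tau$ parametrizes a locally rectifiable simple curve $\mathcal C$, both ends of which go to infinity. Let $\Omega$ be the domain between $\R$ and $\mathcal C$.

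\begin{lemma}\label{LemOmega}
We have $\im A>0$ in $\Omega$.
\end{lemma}

\begin{proof}
The boundary values of $A$ on $\R$ and on $\mathcal C$ are real. A large circle meets $\Omega$ in two arcs. One lies in the second quadrant, where $\im A>0$. Along the other, $\arg A$ increases from $0$ to $\pi$, because $tA'/A$ is close to $n$. Now apply the minimum principle.
\end{proof}

Define
\[
\zeta(s):=\tau(s)^{-n},\qquad w(s):=\im\zeta(s)=-|\tau(s)|^{-n}\sin(n\theta(s)).
\]
For $j=2,\ldots,N$ let $I_j$ be the interval on which $(j-1)\pi<n\theta<j\pi$. The function $w$ has the sign $(-1)^j$ on $I_j$, tends to $0$ at both ends of $I_j$, and vanishes outside these intervals. We choose a point $s_j\in I_j$ at which $|w|$ is maximal on $I_j$. Then
\[
s_2>s_3>\ldots>s_N>\tfrac1{n-1}.
\]
For odd $n$, the last inequality follows from Lemma \ref{LemCurve}, (ii), since $|w|\le1$ on $(0,1/(n-1)]$. For even $n$, $w$ vanishes on that interval.

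Put $E_l:=t_l^{-n}/g_l$. By \eqref{flow}, $\zeta'=-nE_1/s$, and this number is real at $s_j$. Since $0<\arg g_1<\pi$, it follows that
\begin{equation}\label{node}
n\theta+\arg g_1=j\pi\quad\text{and}\quad(-1)^jE_1>0\qquad\text{at }s=s_j .
\end{equation}

\section{Comparison of Residues}\label{SecRes}

In this section we study $T(s):=[t^n](A(t)+s)^{-1}$.

\begin{lemma}\label{LemPF}
For $s>1/(n-1)$,
\[
sT(s)=2\sum_{l=1}^Lc_l\re E_l+J,\qquad |J|\le\frac{n-1}{\pi nK},
\]
where $c_l=1$ if $t_l\in Q$ and $c_l=1/2$ if $t_l$ lies on the slit.
\end{lemma}

\begin{proof}
In Cauchy's formula for $T(s)$ we expand the contour to the boundary of $D$. The function $1/(A+s)$ is uniformly bounded on large circles. Its poles are the points $t_l$ and their conjugates, and $t^{-n-1}/(A+s)$ has the residue $-E_l/s$ at $t_l$. The two sides of the slit and of its mirror image contribute
\[
J=\pm\frac s\pi\im\int_{\ii}^{\ii\infty}\Big(\frac1{U+B+s}-\frac1{B+s}\Big)\frac{dt}{t^{n+1}} .
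\]
For even $n$ the integrand is real, so only half of the residue at a pole on the slit remains. For odd $n$, $U$ is purely imaginary on the slit, and hence $|U|\le|U+B+s|$. The bracket is then at most $1/(s-\frac1{n-1})=(n-1)/(sK)$ in modulus.
\end{proof}

\begin{prop}\label{PropRes}
Let $n\ge7$ and $s_j>s_*$. Then $(-1)^jT(s_j)>0$.
\end{prop}

\begin{proof}
We fix $s=s_j$ and omit the index $1$ from $\alpha_1,\varphi_1,\psi_1$. By \eqref{defg}, $\arg g_1<\varphi$. Hence \eqref{node} and \eqref{phase} give $n\psi+2\varphi>4\pi$ and $\varphi+n\alpha<2\pi$. It follows that
\begin{equation}\label{angles}
\alpha<\frac{2\pi}{n+1}<\varphi,\qquad \psi>\frac{4\pi}{n+2}.
\end{equation}
Write $g_1=n-b\,\e^{-\ii\alpha}$ with $b>0$. Since $\re g_1>0$ and $\alpha<\pi/4$, we have $b<n/\cos\alpha<2n\cos\alpha$, and so $|g_1|\le n$. By Lemma \ref{LemPF} and \eqref{node} it suffices to prove that
\begin{equation}\label{goal}
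\Sigma+\frac{n-1}{2\pi K}|z_1|^{n/2}<1,\qquad\text{where }\ \Sigma:=\sum_{l=2}^L\max\Big\{0,-\re\frac{E_l}{E_1}\Big\}.
\end{equation}
Note that $L-1\le(n-2)/4$. Since $\psi_l\le\pi$, equation \eqref{phase} gives
\begin{equation}\label{alphal}
(n-1)\alpha_l\ge(4l-3)\pi-2\delta_l>3\pi,\qquad l\ge2 .
\end{equation}

\medskip\noindent\emph{Step 1: the case $\varphi\ge\pi/3$.}
As $s$ increases from $s_j$ to infinity, $|z_1|$ increases and $\varphi$ tends to $0$. When $\varphi=\pi/3$, we have $\alpha<5\pi/(3n)$ by \eqref{phase}. So \eqref{sines} shows that, at $s_j$,
\[
|z_1|<\rho:=\frac2{\sqrt3}\sin\frac{5\pi}{3n}.
\]
Let $\sigma:=\sin\frac{3\pi}{n-1}$. By \eqref{ray}, \eqref{defg} and \eqref{alphal}, $|z_l|\ge\sigma$ and $|g_l|\ge n\sigma$ for $l\ge2$. Therefore
\[
\Sigma\le(L-1)\,\rho^{n/2}\sigma^{-n/2-1}.
\]
For $n=7,8,9$ we have $L=2$, and the right-hand side is less than $0.43$. For $n\ge10$ we use $\rho\le6.05/n$ and $\sigma\ge7.79/(n-1)$. They give
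\[
\Sigma\le\frac{(n-1)(n-2)}{31.1}\,\e^{-1/2}\,0.777^{n/2}<0.55,
\]
the maximum being attained at $n=17$. By Lemma \ref{LemCurve}, (iii), $K>n(n-5)/(n-2)$, and hence $(n-1)/K\le15/7$. As $\rho^{n/2}<0.43$, the second term in \eqref{goal} is less than $0.15$. This proves \eqref{goal}.

\medskip\noindent\emph{Step 2: first estimates for $\varphi<\pi/3$.}
From now on let $\varphi<\pi/3$. By \eqref{sines} and $\alpha<\varphi$, we have $\varrho_1>1$ and $\alpha/\varphi<|z_1|<1$. Put $S:=|U(t_1)|=|s+B(z_1)|$. Then
\begin{equation}\label{S}
S^2=c^2|z_1|\varrho_1^{n-1}>2\pi\,\frac{n\alpha}\varphi\,\varrho_1^{n-1}.
\end{equation}
Since $\delta_1<\psi$, equation \eqref{phase} gives $(n+2)\alpha>2\pi-3\varphi>\pi$, so that $n\alpha>7\pi/9$.

Suppose that $n\alpha>a$, where $a\ge7\pi/9$. Then $S^2>6a$, and $|B(z_1)|\le1/(6\sin(a/7))$ by \eqref{boundB}. Moreover, $\delta_1\le\arcsin(|B(z_1)|/S)$ and $n\alpha>5\pi/3-2\delta_1$. Applying this with $a=7\pi/9$ yields $n\alpha>4.97$, and a second application yields $n\alpha>5.14$. Consequently,
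\[
(n-1)\sin\alpha>4,\qquad S>5.55,\qquad |B(z_l)|<1/4\quad\text{for all }l .
\]
In particular, $s>5.3$ and $\beta<1.19$. The second term in \eqref{goal} is thus less than $0.165$, and it remains to show that
\begin{equation}\label{goal2}
\Sigma<0.83 .
\end{equation}

If $\varphi\le1/2$, then $\log\varrho_1=\int_\varphi^\psi\cot y\,dy\ge\alpha\cot2\varphi$. With \eqref{S} this gives
\begin{equation}\label{smallphi}
(n-1)\log\varrho_1>1.4/\varphi,\qquad S>8\,\e^{0.7/\varphi}>2/\varphi^3\qquad(\varphi\le1/2).
\end{equation}
For $\varphi\ge1/2$ we use $S^2>32/\varphi$. In both cases we get $S\sin\varphi>3.3$ and $S\sin^2\varphi>1.8$. Let $\eta_l:=2\log(S/|s+B(z_l)|)$. As $|s+B(z_l)|$ differs from $S$ by less than $1/2$, we obtain
\begin{equation}\label{eta}
|\eta_l|\le\frac{1.1}S\le\min\{\tfrac13\sin\varphi,\ 0.62\sin^2\varphi\},\qquad \delta_l\le\min\Big\{\frac{0.28}S,\ 0.05\Big\}.
\end{equation}

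\medskip\noindent\emph{Step 3: the moduli.}
Let $l\ge2$, $Y:=|z_l/z_1|$ and $\lambda:=\sin\varphi\sin\psi\in[\sin^2\varphi,1]$. We claim that
\begin{equation}\label{modulus}
Y^{5/2}\ge1+\lambda l^2\qquad\text{and}\qquad|E_l/E_1|\le Y^{-n/2}.
\end{equation}
Comparing $|U(t_l)|$ with $|U(t_1)|$, we find
\begin{equation}\label{rho}
(n-1)\log(\varrho_1/\varrho_l)=\log Y+\eta_l .
\end{equation}

Let $p:=\sin(\alpha_l/2)/\sin(\alpha/2)$, $a:=2l-1.52$ and $y:=a\pi/(n-1)$. Since $n\ge4l-2$, we have $y<\pi/2$. By \eqref{angles}, \eqref{alphal} and \eqref{eta},
\[
p\ge\frac{n+1}\pi\sin y=a\,\frac{\sin y}y+\frac2\pi\sin y .
\]
The right-hand side is concave in $y\in[0,\pi/2]$. It is at least $p_0:=l+1/3$ at $y=0$, at $y=\pi/2$ if $l\ge3$, and at the largest possible value $y=a\pi/6$ if $l=2$. Hence $p\ge p_0$.

The point $\tilde z:=\varrho_1\e^{\ii\alpha_l}-1$ satisfies $|\tilde z|^2=|z_1|^2+4\varrho_1(p^2-1)\sin^2(\alpha/2)$, and $\varrho_1/|z_1|^2=\lambda/\sin^2\alpha$ by \eqref{sines}. Thus
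\[
|\tilde z/z_1|\ge X:=\sqrt{1+\lambda(p_0^2-1)} .
\]
As $X\le p_0$, we have $(X-\lambda/12)^2\ge1+\lambda(p_0^2-p_0/6-1)\ge1+\lambda l^2$. If $\varrho_l\ge\varrho_1$, then $|z_l|\ge|\tilde z|$ and $Y\ge X$. Otherwise, by \eqref{rho},
\[
X\le Y+\frac{\varrho_1-\varrho_l}{|z_1|}\le Y+\frac{\sin\psi}{(n-1)\sin\alpha}(\log Y+\eta_l)\le Y+\frac{\sin\psi}4\log Y+\frac\lambda{12}.
\]
This forces $Y>1$, and then $X-\lambda/12\le Y+\frac14\log Y\le Y^{5/4}$. In both cases the first part of \eqref{modulus} follows.

In particular, $\log Y\ge\frac25\lambda\log5\ge|\eta_l|$. So \eqref{rho} shows that
\begin{equation}\label{rho2}
0\le(n-1)\log(\varrho_1/\varrho_l)\le2\log Y .
\end{equation}
By \eqref{defg}, $|g|^2=n\beta+K(n|z|^2-\beta)/\varrho^2$. Therefore
\begin{align*}
\frac{\varrho_l^2}K\big(|g_l|^2-|g_1|^2\big)&=n|z_1|^2(Y^2-1)+(n|z_1|^2-\beta)\Big(1-\frac{\varrho_l^2}{\varrho_1^2}\Big)\\
&\ge\Big(2n|z_1|^2-\frac{4\beta}{n-1}\Big)\log Y>0,
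\end{align*}
because $(n-1)|z_1|>4$. Hence $|g_l|\ge|g_1|$, which gives the second part of \eqref{modulus}.

\medskip\noindent\emph{Step 4: the case $n\lambda\ge3/2$.}
By \eqref{modulus}, $|E_l/E_1|\le(1+3l^2/(2n))^{-n/5}$. This bound decreases in $n$, and $n\ge\max\{7,4l-2\}$. It follows that
\[
\Sigma\le(13/7)^{-7/5}+\sum_{l\ge3}2.35^{-(4l-2)/5}<0.421+0.366,
\]
which proves \eqref{goal2}.

\medskip\noindent\emph{Step 5: the case $n\lambda<3/2$.}
Here the first residue need not dominate, and we show that the large terms point in its direction. From $\sin^2\varphi<3/14$ we get $\varphi<1/2$ and $\psi<1$. By \eqref{angles}, $\lambda>\sin\frac{2\pi}{n+1}\sin\frac{4\pi}{n+2}$, and this exceeds $3/(2n)$ for $7\le n\le48$. Hence
\[
n\ge49,\qquad\varphi<0.176,\qquad\varphi^2<1.52/n .
\]
By \eqref{smallphi} and \eqref{eta}, $\delta_l\le0.14\varphi^3$ for all $l$. Let $l\ge2$, $m:=2l-1$ and $u:=m\varphi$. We claim that
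\begin{equation}\label{aligned}
\log Y\le\frac2{nu}\quad\Longrightarrow\quad\re\frac{E_l}{E_1}>0 .
\end{equation}

Assume that $\log Y\le2/(nu)$. Since $\lambda l^2\ge0.247u^2$, the estimate \eqref{modulus} gives $u\log(1+0.247u^2)\le5/49$, and so $u<0.77$. Then $m\psi<\pi/2$, $u\cot u>0.79$ and $\alpha_l\le2m\pi/n<0.79$. By \eqref{phase},
\begin{equation}\label{diff}
n(\alpha_l-m\alpha)=(u-\varphi_l)+2(m\delta_1-\delta_l),
\end{equation}
and the last term is less than $0.33/n$ in modulus. We show that $|\varphi_l-u|<\Delta:=2.6/n$.

Suppose first that $\varphi_l\le u-\Delta$. Then $\alpha_l>m\alpha$ by \eqref{diff}. The function $\sin my/\sin y$ decreases on $(0,\pi/m)$, and $\alpha<\varphi$. So \eqref{sines} yields
\[
Y=\frac{\sin\alpha_l\sin\varphi}{\sin\alpha\sin\varphi_l}\ge\frac{\sin m\alpha}{\sin\alpha}\cdot\frac{\sin\varphi}{\sin(u-\Delta)}\ge\frac{\sin u}{\sin(u-\Delta)} .
\]
Thus $\log Y\ge\Delta\cot u>2/(nu)$, a contradiction.

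Suppose next that $\varphi_l\ge u+\Delta$. Then $\alpha_l<m\alpha$, and
\[
\varrho_l=\cos\alpha_l+\sin\alpha_l\cot\varphi_l\le\frac{\sin(u+\alpha_l)}{\sin u}\le\frac{\sin m\psi}{\sin m\varphi}.
\]
By \eqref{rho2} and the power series of the cotangent,
\[
2\log Y\ge(n-1)\int_\varphi^\psi(\cot y-m\cot my)\,dy\ge(n-1)\alpha\,\frac{m^2-1}3\,\varphi>m^2\varphi .
\]
On the other hand, \eqref{smallphi} and \eqref{rho2} give $(n-1)\log\varrho_l>1.4/\varphi-4/(nu)>0$, so that $\varphi_l<\pi/2$. Then \eqref{sines} yields $Y\le u/\sin u$. Hence $\log Y\le m^2\varphi^2/5$, again a contradiction.

Now put $\varepsilon_l:=\varphi_l-\arg g_l>0$. By \eqref{defg}, $\sin\varepsilon_l=\beta\sin\varphi_l/|g_l|$, where
\[
|g_l|\ge|g_1|\ge K|q_1|=K\sin\alpha/\sin\psi>11 .
\]
So $\varepsilon_l<0.11\varphi_l$ and $\varepsilon_1<0.11\varphi$, whence $|\varepsilon_l-m\varepsilon_1|<0.1$. By \eqref{phase}, the number $E_l^{-1}$ has the argument
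\[
\Theta_l:=\frac n2\psi_l+\arg g_l=m\pi+\frac{n+1}2\varphi_l-\delta_l-\varepsilon_l .
\]
Consequently, $|\Theta_l-m\Theta_1|<\frac{n+1}2\Delta+0.11<\pi/2$. Since $\Theta_1=j\pi$ and $m$ is odd, \eqref{aligned} follows.

Every term which contributes to $\Sigma$ therefore satisfies $Y^{-n/4}<\e^{-1/(2u)}\le2u/\e$. It also satisfies $Y^{-n/4}\le(1+\lambda l^2)^{-n/10}$, by \eqref{modulus}. As $2l-1=l^2-(l-1)^2$, we obtain
\[
\Sigma\le\frac{2\varphi}\e\sum_{l\ge2}\frac{2l-1}{(1+\lambda l^2)^{n/10}}\le\frac{2\varphi}\e\int_0^\infty\frac{dv}{(1+\lambda v)^{n/10}}=\frac{20}\e\cdot\frac\varphi{\sin\varphi}\cdot\frac1{(n-10)\sin\psi}.
\]
Here $\varphi/\sin\varphi<1.006$ and $(n-10)\sin\psi\ge39\sin(4\pi/51)>9.5$. Thus $\Sigma<0.78$, and the proof is complete.
\end{proof}

\section{Sign Changes of the Density}\label{SecSigns}

For $j=2,\ldots,N$ let
\[
H_j(u):=\prod_{i=2}^j\frac1{u+s_i}.
\]

\begin{prop}\label{PropSigns}
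For $2\le j\le N$, the number $\langle H_j\rangle$ has the sign $(-1)^j$. For $1\le k\le N-1$, the number $\langle u^{-k}H_N\rangle$ has the sign $(-1)^{N+k}$.
\end{prop}

\begin{proof}
Let $H(u):=u^{-k}H_j(u)$, where either $k=0$, or $j=N$ and $k\le N-1$. We have to show that $\langle H\rangle$ has the sign $\epsilon:=(-1)^{j+k}$. The residue $r_i$ of $H$ at $-s_i$ has the sign $\epsilon(-1)^i$.

Suppose first that $j\le N-2$ and $s_j>s_*$. Then $n\ge7$ and $k=0$, and $s_i>s_*$ for all $i\le j$. By partial fractions, $\langle H\rangle=\sum_{i=2}^jr_iT(s_i)$. Each term has the sign $\epsilon$, by Proposition \ref{PropRes}.

In the remaining cases we have
\begin{equation}\label{record}
(-1)^jw(s)\le(-1)^jw(s_j)\qquad\text{for }0<s\le s_j .
\end{equation}
If $j\ge N-1$, this is clear, because $(-1)^jw\le0$ to the left of $I_j$. If $j\le N-2$ and $s_j\le s_*$, then $\arg g_1\ge\pi/2$ at $s_j$. By \eqref{node}, the point $s'\in I_j$ with $n\theta(s')=(j-\frac12)\pi$ satisfies $s'\le s_j$. Since $|\zeta|$ is nondecreasing on $(0,s_*]$, we get
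\[
|w(s)|\le|\zeta(s')|=|w(s')|\le|w(s_j)|\qquad\text{for }s\le s' .
\]
On $[s',s_j]$, inequality \eqref{record} holds by the choice of $s_j$.

By Lemma \ref{LemOmega}, $H(A(t))$ is holomorphic in the union of $\Omega$, $\R$ and the mirror image of $\Omega$. In Cauchy's formula for $\langle H\rangle$ we expand the contour to $\mathcal C$ and its mirror image, with small indentations at the points $\tau(s_i)$ and their conjugates. The arcs at infinity do not contribute, since $H(A(t))=O(|t|^{2k})$ there and $2k<n$. Using $t^{-n-1}dt=-d\zeta/n$ on $\mathcal C$, we obtain
\begin{equation}\label{contour}
n\langle H\rangle=\frac1\pi\int_0^\infty H(-s)\,dw(s)-\sum_{i=2}^jr_i\zeta'(s_i).
\end{equation}
The integral converges, because $w'(s_i)=0$ and $w'(s)=O(s^{n/2-1})$ as $s\to0$. By \eqref{node}, $-\zeta'(s_i)$ has the sign $(-1)^i$. Hence each term $-r_i\zeta'(s_i)$ has the sign $\epsilon$.

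It remains to show that $\epsilon\int H(-s)\,dw(s)\ge0$ on each of the intervals $(a,b)$ into which $s_2,\ldots,s_j$ divide $(0,\infty)$. On such an interval $h(s):=|H(-s)|$ is log-convex. So it decreases on $(a,d)$ and increases on $(d,b)$, for some $d\in[a,b]$. Let $v:=\pm w$, with the sign chosen such that $\epsilon H(-s)\,dw=h\,dv$. Integration by parts gives
\[
\int_a^bh\,dv=h(d)\big(v(b)-v(a)\big)+\int_a^d\big(v-v(a)\big)|dh|+\int_d^b\big(v(b)-v\big)|dh| ,
\]
where $w(0)=w(\infty)=0$. There are three kinds of intervals.
\begin{itemize}
\item On $(s_{i+1},s_i)$, $2\le i<j$, we have $v=(-1)^iw$. By the choice of $s_i$ and $s_{i+1}$, $v(a)\le v\le v(b)$.
\item On $(s_2,\infty)$ we have $v=-w$, and again $v(a)\le v\le v(b)$.
\item On $(0,s_j)$ we have $v=(-1)^jw$, and $v\le v(b)$ by \eqref{record}. If $k=0$, then $h$ increases, so that $d=a$. If $k>0$, then $j=N$, so that $v\ge0=v(a)$.
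\end{itemize}
In each case all three terms are nonnegative. By \eqref{contour}, $\epsilon\langle H\rangle>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $n=2,3$ the assertion follows from \eqref{lowdim}. Let $n\ge4$, and let $\sigma_1,\ldots,\sigma_{2N-2}$ be the sequence $s_2,\ldots,s_N$ followed by $N-1$ zeros. Define
\[
F_k(x):=[t^n]\,\e^{-xA(t)}\prod_{i=1}^k\frac1{A(t)+\sigma_i},\qquad k=0,\ldots,2N-2 .
\]
Each $F_k$ is the product of $\e^{-x}$ and a real polynomial, and $F_k'-\sigma_kF_k=-F_{k-1}$. The function $F_0=f$ is negative for small $x>0$, by Proposition \ref{PropDensity}. For $k\ge1$, Proposition \ref{PropSigns} states that $(-1)^kF_k(0)<0$. By Lemma \ref{Rule}, $P_n$ changes sign at least $2N-2$ times on $(0,\infty)$.

If $n$ is odd, then $2N-2=n-1$. If $n$ is even, then $2N-2=n-2$. In that case $P_n(0)=1$ and the leading coefficient is negative, so the number of sign changes is odd and hence at least $n-1$. Since $P_n$ has degree $n-1$, the theorem follows.
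\end{proof}

\section{Consequences and Examples}\label{SecEx}

\subsection{Critical Simplices of Poisson--Delaunay Mosaics}

Let $\gamma D_k$, $k=0,\ldots,n$, be the intensity of the critical points of index $k$ of the distance function to the Poisson process. Equivalently, $\gamma D_k$ is the intensity of the critical $k$-simplices of the Poisson--Delaunay mosaic. We have $D_0=1$, and the other constants depend only on $n$ and $k$. Edelsbrunner, Nikitenko and Reitzner \cite{ENR} expressed them as spherical integrals and evaluated them for $n\le4$. Counting critical points with value at most $r$ gives
\begin{equation}\label{morse}
\e^{-x}P_n(x)=1+\sum_{k=1}^n\frac{(-1)^kD_k}{(k-1)!}\int_0^xy^{k-1}\e^{-y}\,dy ;
\end{equation}
see \cite[Prop.~6.1 and Cor.~6.2]{BW}. That paper works on the flat unit torus. For small $r$, the mean Euler characteristic there equals $\overline\chi(Z)$, since inclusion--exclusion leads to the same integrals.

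\begin{cor}\label{CorCrit}
For every $n\ge2$,
\[
D_k^2\ge\frac{n-k+1}{n-k}\,D_{k-1}D_{k+1},\qquad k=1,\ldots,n-1 .
\]
In particular, the sequence $D_0,\ldots,D_n$ is strictly log-concave and unimodal. Moreover, $\e^{-x}P_n(x)$ has exactly one critical point between consecutive zeros, exactly one beyond the last zero, and no others.
\end{cor}

\begin{proof}
By \eqref{morse},
\[
P_n'(x)-P_n(x)=\sum_{k=1}^n\frac{(-1)^kD_k}{(k-1)!}\,x^{k-1}.
\]
By Theorem \ref{Main} and Rolle's theorem, this polynomial of degree $n-1$ has a zero in each of the $n-1$ intervals mentioned. Newton's inequalities now give the assertion for $2\le k\le n-1$. For $k=1$, write $P_n(x)=1-e_1x+e_2x^2-\ldots$. Then $D_1=1+e_1$ and $D_2=e_1+2e_2$, and Newton's inequality for $P_n$ gives $2e_2\le\frac{n-2}{n-1}e_1^2$. Hence $\frac n{n-1}D_2\le2e_1+e_1^2<D_1^2$.
\end{proof}

\subsection{Two Examples}

\begin{remark}
For $n=4$, formula \eqref{coef} gives $(a_1,\ldots,a_4)=(\frac83,4,4,\frac83)$, and therefore
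\[
P_4(x)=1-7x+\frac{16}3x^2-\frac{64}{81}x^3 .
\]
The values at $x=0,1,2,6$ alternate in sign. From \eqref{morse} we obtain $(D_1,\ldots,D_4)=(8,\frac{53}3,\frac{416}{27},\frac{128}{27})$, in agreement with \cite[Table 1]{ENR}.
\end{remark}

\begin{remark}\label{RemRadii}
The assumption of equal radii cannot simply be dropped. For balls in $\R^3$ with a bounded random radius $R$, Theorem \ref{MD} gives
\[
\overline\chi(Z)=\gamma\,\e^{-\overline V_3}\Big(1-4\pi\gamma\,\E R\;\E R^2+\frac{\pi^4}6\gamma^2(\E R^2)^3\Big).
\]
If $24(\E R)^2<\pi^2\,\E R^2$, this is positive for all $\gamma>0$.
\end{remark}

\end{document}
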